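\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\QP}{\mathbb{QP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LP}{\mathcal{L}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ph}{ph}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Rational projective planes without the Hattori--Stong theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kennard and Su decided, with five exceptions, which dimensions below $2^{13}$ contain a rational projective plane. We give a shorter proof of their theorem. The bordism class needed for rational surgery is written down directly, starting from power maps of line bundles over a product of $2$--spheres. Neither the Hattori--Stong theorem nor any analysis of its congruences is needed. The argument yields a criterion, valid in all dimensions, that can be read off from the prime factors of two integers.
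\end{abstract}

\maketitle

The planes $\CP^2$, $\HP^2$, and $\OP^2$ have integral cohomology ring $\Z[\alpha]/\langle\alpha^3\rangle$, and by Adams \cite{Adams60} a closed manifold with this ring must have one of their dimensions, $4$, $8$, or $16$. Rational coefficients leave more room. A \emph{rational projective plane}, or $\QP^2$, is a closed, smooth, simply connected manifold whose rational cohomology ring is $\Q[\alpha]/\langle\alpha^3\rangle$. Su \cite{Su14} found one in dimension $32$. Fowler and Su \cite{FowlerSu16} restricted the possible dimensions above four to those of the form $8(2^a+2^b)$. Kennard and Su \cite[Theorem A]{KennardSu19} then proved the following.

\begin{maintheorem}[Kennard--Su]\label{thm:main}
The dimensions $n\le 512$ in which a $\QP^2$ exists are exactly $4$, $8$, $16$, $32$, $128$, and $256$. If a $\QP^2$ exists in a dimension $512<n<2^{13}$, then $n\in\{544,1024,2048,4160,4352\}$.
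\end{maintheorem}

Rational surgery produces a $\QP^2$ once suitable integers are known to be the Pontryagin numbers of some manifold. Kennard and Su test this with the Hattori--Stong theorem. They reduce its congruences to two by a calculation with symmetric functions and a strengthened Lipschitz--Sylvester theorem. Several substitutions then lead to a quadratic congruence, with separate forms for $a=b$ and $a\neq b$, and its solvability in dimensions $128$ and $256$ is checked by computer.

In Section \ref{sec:construction} we construct the manifold instead, so there are no congruences to verify. If $V_j$ is a $4j$--manifold with no rational Pontryagin classes below the top one, then any combination of $V_k\times V_k$ and $V_{2k}$ has only the Pontryagin numbers $p_k^2$ and $p_{2k}$. We choose a combination whose signature is a power of two, and divide by that power. Together with a short converse in Section \ref{sec:criterion}, this gives the criterion below. Here $\wt(k)$ is the sum of the binary digits of $k$, $N_n$ is the numerator of the divided Bernoulli number $|B_n|/n$, and
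\[A_j=(2^{2j-1}-1)N_{2j}.\]

\begin{maintheorem}\label{thm:criterion}
A $\QP^2$ of dimension $n>4$ exists if and only if $n=8k$, where
\begin{enumerate}
\item[(i)] $\wt(k)\le2$, and
\item[(ii)] every prime factor $p$ of $A_{2k}$ satisfies $p\equiv\pm1\pmod 8$ and $p\nmid A_k$.
\end{enumerate}
\end{maintheorem}

Sections \ref{sec:existence} and \ref{sec:nonexistence} deduce Theorem \ref{thm:main}, including the cases that \cite{KennardSu19} takes from \cite{Su14,FowlerSu16}. As in \cite{KennardSu19}, prime factors of certain Bernoulli numerators are quoted from tables. Some input of this kind is unavoidable, since Theorem \ref{thm:criterion} makes Theorem \ref{thm:main} equivalent to a statement about those factors.

Several ingredients come from earlier work. The $2$--adic obstruction (i) is due to Su and Fowler--Su. The obstruction from primes $p\equiv\pm3\pmod8$, the two twisted signatures behind it, and the use of the Carlitz and Kummer congruences are from \cite{KennardSu19}; for non-existence we only shorten the derivation. The almost parallelizable manifolds of Milnor and Kervaire \cite{MilnorKervaire60} could serve as the $V_j$, at the cost of knowing the image of the $J$--homomorphism. Their signatures $\sigma_j$ appear in the combination $\gcd(\sigma_k^2,\sigma_{2k})$ in the work of Krannich and Reinhold on highly connected manifolds \cite{KrannichReinhold20}. Our substitute uses the fiberwise power maps familiar from Adams \cite{Adams63}. Finally, \cite{KennardSu19} reports that Kreck and Zagier obtained Theorem \ref{thm:main} independently. We have not seen their argument, and we claim no priority for the statement of Theorem \ref{thm:criterion}.

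\section{Preliminaries}

Manifolds are smooth, closed, and oriented, but need not be connected. Integer combinations of manifolds are formed by disjoint union and reversal of orientation. Characteristic classes are rational, and $\nu_p$ denotes the $p$--adic valuation.

For even $n>0$, write $|B_n|/n=N_n/D_n$ in lowest terms. Von Staudt's theorems \cite[Appendix B]{MilnorStasheff} give
\begin{equation}\label{eq:staudt}
D_n=\prod_{p-1\mid n}p^{1+\nu_p(n)}.
\end{equation}
In particular, $N_n$ and $A_j$ are odd and $\nu_2(B_n)=-1$. Put
\[b_j=4^j(2^{2j-1}-1)\frac{B_{2j}}{2j}=(-1)^{j-1}\frac{4^jA_j}{D_{2j}},
\qquad s_j=\frac{|b_j|}{(2j-1)!}.\]
Since $\nu_2((2j)!)=2j-\wt(j)$, we have
\begin{equation}\label{eq:nu2}
\nu_2(s_j)=\wt(j)-1.
\end{equation}

Let $\ph_j\in H^{4j}(M;\Q)$ be the components of $\ph(M)=\ch(TM\otimes\C)$. The expansion $\log(w/\tanh w)=\sum_{j\ge1}2b_jw^{2j}/(2j)!$ says that the Hirzebruch class is
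\[\LP=\exp\Big(\sum_{j\ge1}b_j\ph_j\Big).\]
We need two special cases, in which Newton's identities convert between the $\ph_j$ and the $p_j$. First, call $M^{4j}$ \emph{primitive} if $p_i=0$ for $0<i<j$, or equivalently if $\ph_i=0$ for $0<i<j$. The signature of such a manifold is
\begin{equation}\label{eq:primitive}
\sigma(M)=b_j\ph_j[M]=s_j\,p_j[M].
\end{equation}
Second, suppose that the total Pontryagin class is $1+p_k+p_{2k}$ and the dimension is $8k$. Then $\ph=8k+\ph_k+\ph_{2k}$ and $\LP=1+b_k\ph_k+\LP_{2k}$, where
\begin{equation}\label{eq:signature}
2\LP_{2k}=b_k^2\ph_k^2+2b_{2k}\ph_{2k}=s_k^2\,p_k^2+s_{2k}(2p_{2k}-p_k^2).
\end{equation}

We use two general theorems. The first is the index formula for the twisted signature operator \cite[Theorem III.13.9]{LawsonMichelsohn}. It implies that, for every virtual complex vector bundle $E$ over an even-dimensional manifold $M$,
\begin{equation}\label{eq:index}
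\Big\langle \LP\cdot\sum_i2^i\ch_i(E),\,[M]\Big\rangle\in\Z,
\qquad\text{where }\ch_i(E)\in H^{2i}(M;\Q).
\end{equation}
The second is the realization theorem of rational surgery \cite{Barge76,Sullivan77}, in the following case.

\begin{theorem}[Barge, Sullivan]\label{thm:BS}
Let $x,y\in\Q$ satisfy $s_k^2x^2+s_{2k}(2y-x^2)=2$. Suppose that some $8k$--manifold has Pontryagin numbers $p_k^2=x^2$ and $p_{2k}=y$, with all others zero. Then there is a $\QP^2$ of dimension $8k$.
\end{theorem}

This is the general statement \cite[Theorem 2.1]{Su14} applied to the rational space with cohomology $\Q[\alpha]/\langle\alpha^3\rangle$, $|\alpha|=4k$, the fundamental class dual to $\alpha^2$, and the total Pontryagin class $1+x\alpha+y\alpha^2$. The intersection form is $\langle1\rangle$, and $\LP_{2k}$ evaluates to $1$ by \eqref{eq:signature}.

\section{Bypassing the integrality conditions}\label{sec:construction}

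The existence half of Theorem \ref{thm:criterion} comes from the following statement.

\begin{theorem}\label{thm:sufficient}
If $\wt(k)\le2$ and there are integers $X$ and $Y$ with
\begin{equation}\label{eq:XY}
A_k^2X^2+A_{2k}Y=2,
\end{equation}
then there is a $\QP^2$ of dimension $8k$.
\end{theorem}

The proof uses two lemmas. The first supplies the building blocks.

\begin{lemma}\label{lem:blocks}
For each $j\ge1$ and all large $e$, there is a primitive $4j$--manifold of signature $2^eA_j$.
\end{lemma}

\begin{proof}
Let $S=(S^2)^{2j}$, let $t_1,\dots,t_{2j}$ be the standard generators of $H^2(S;\Z)$, and put $t=t_1\cdots t_{2j}$. There are $r=2^{2j-1}$ vectors $\epsilon\in\{\pm1\}^{2j}$ with $\prod_i\epsilon_i=1$. For each, let $H_\epsilon$ be the complex line bundle with first Chern class $\sum_i\epsilon_it_i$. For $a\ge1$, set $E_a=\bigoplus_\epsilon H_\epsilon^{\otimes a}$. Then
\[\ch(E_a)=\sum_\epsilon\prod_i(1+a\epsilon_it_i)=r(1+a^{2j}t),\]
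because $t_i^2=0$ and $\sum_\epsilon\prod_{i\in I}\epsilon_i=0$ for every nonempty proper subset $I$ of the indices.

Let $f\colon E_1\to E_a$ raise each coordinate to its $a$-th tensor power. This map is proper and has degree $a^r$ on each fiber, so it pulls the Thom class back to $a^r$ times the Thom class. Choose a section of $E_a$ transverse to $f$, and let $M_a\subset E_1$ be its preimage. Then $M_a$ is a closed oriented $4j$--manifold, Poincar\'e dual to that pullback, and so the projection $\pi\colon M_a\to S$ has degree $a^r$. The normal bundle of $M_a$ is $\pi^*E_a$, whence
\[TM_a\oplus\pi^*E_a\cong\pi^*(TS\oplus E_1)\]
as real bundles. Since $TS$ is stably trivial and $\ch(\overline{E_a})=\ch(E_a)$, we get
\[\ph(M_a)=4j+2r(1-a^{2j})\,\pi^*t.\]
Thus $M_a$ is primitive, and \eqref{eq:primitive} gives
\[\sigma(M_a)=2r\,a^r(1-a^{2j})\,b_j=\pm2^{4j}A_j\,\frac{a^r(a^{2j}-1)}{D_{2j}}.\]

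Given an odd prime $p$, let $a$ be a primitive root modulo $p^2$, and hence modulo every $p^i$. Then $p^i$ divides $a^{2j}-1$ exactly when $p^{i-1}(p-1)$ divides $2j$. By \eqref{eq:staudt}, this happens exactly when $p^i$ divides $D_{2j}$. So $\nu_p(\sigma(M_a))=\nu_p(A_j)$ for this $a$. It follows that the greatest common divisor of all the integers $\sigma(M_a)$ divides $2^eA_j$ for large $e$. An integer combination of the $M_a$ therefore has the required signature.
\end{proof}

The second lemma is a classical consequence of Thom's computation for projective spaces.

\begin{lemma}\label{lem:divide}
If all Pontryagin numbers of a manifold are divisible by $2^c$, then the quotients are the Pontryagin numbers of a manifold.
\end{lemma}

\begin{proof}
In a given dimension, the vectors of Pontryagin numbers of manifolds form a subgroup $\Lambda$ of the group $\Z^d$ of all integer vectors. The monomial symmetric functions in the Pontryagin roots are an integral basis for the polynomials in the Pontryagin classes. Their values on the products $\CP^{2i_1}\times\dots\times\CP^{2i_l}$ form a triangular matrix with diagonal entries $(2i_1+1)\cdots(2i_l+1)$; see \cite[\S16]{MilnorStasheff}. Hence $\Z^d/\Lambda$ is finite of odd order, and $2^cv\in\Lambda$ implies $v\in\Lambda$ for $v\in\Z^d$.
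\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sufficient}]
We may change $X$ by a multiple of the odd number $A_{2k}$, so we assume $X\equiv2\pmod4$. Then $Y\equiv2\pmod4$ by \eqref{eq:XY}. Put
\[x=\frac{A_kX}{s_k},\qquad z=\frac{A_{2k}Y}{s_{2k}},\qquad y=\frac{x^2+z}{2},\]
so that \eqref{eq:XY} becomes $s_k^2x^2+s_{2k}(2y-x^2)=2$. By \eqref{eq:nu2}, we have $\nu_2(x)=\nu_2(z)=2-\wt(k)\ge0$, and hence also $\nu_2(y)\ge0$.

By Lemma \ref{lem:blocks}, there are primitive manifolds $V_k$ and $V_{2k}$ of dimensions $4k$ and $8k$ and signatures $2^eA_k$ and $2^eA_{2k}$. Let
\[W=X^2\,(V_k\times V_k)+2^eY\,V_{2k}.\]
The total Pontryagin class of $V_k\times V_k$ is $(1+p_k)\times(1+p_k)$. Together with \eqref{eq:primitive}, this gives
\begin{align*}
p_k^2[W]&=2X^2p_k[V_k]^2=2^{2e+1}x^2,\\
p_{2k}[W]&=X^2p_k[V_k]^2+2^eY\,p_{2k}[V_{2k}]=2^{2e+1}y,
\end{align*}
and the other Pontryagin numbers of $W$ vanish. Since $x^2$ and $y$ are $2$--integral, these integers are divisible by $2^{2e+1}$. Lemma \ref{lem:divide} now provides the manifold required in Theorem \ref{thm:BS}.
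\end{proof}

\section{Reducing to prime factors}\label{sec:criterion}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Assume (i) and (ii). Then $2$ is a square modulo each prime factor of the odd number $A_{2k}$, and hence modulo $A_{2k}$. Since $A_k$ is invertible modulo $A_{2k}$, Equation \eqref{eq:XY} has a solution, and Theorem \ref{thm:sufficient} applies.

Conversely, let $M$ be a $\QP^2$ of dimension $n>4$. As $\alpha^2\ne0$, the degree of $\alpha$ is even and $n=4j$. Orient $M$ so that $\sigma(M)=1$. If $j$ were odd, then $M$ would be primitive and $\wt(j)\geq2$, so $\sigma(M)$ would be even by \eqref{eq:nu2} and \eqref{eq:primitive}. Thus $n=8k$. If $\wt(k)\ge3$, then $2\sigma(M)$ would be divisible by $4$, by \eqref{eq:nu2} and \eqref{eq:signature}. This proves (i).

Let $p$ be a prime factor of $A_{2k}$. Then $p-1\nmid4k$, for otherwise $p\nmid N_{4k}$ by \eqref{eq:staudt}, while $2(2^{4k-1}-1)\equiv-1\pmod p$. So $p$ divides neither $D_{2k}$ nor $D_{4k}$. Hence $b_k$ is $p$--integral and $b_{2k}\equiv0\pmod p$.

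The integral intersection form of $M$ is $\langle1\rangle$, so $\ph_k^2[M]=u^2$ for some $u\in\Q$. Put $v=\ph_{2k}[M]$ and $E=TM\otimes\C-\C^{8k}$. Applying \eqref{eq:index} to $E\otimes E$ and to $E$ gives
\[4^{2k}u^2\in\Z\qquad\text{and}\qquad 4^kb_ku^2+4^{2k}v\in\Z.\]
Thus $u$ and $v$ are $p$--integral, and \eqref{eq:signature} yields
\[2=(b_ku)^2+2b_{2k}v\equiv(b_ku)^2\pmod p.\]
So $2$ is a square modulo $p$ and $b_k\not\equiv0\pmod p$. These are the two assertions of (ii).
\end{proof}

\section{Existence in dimensions 32, 128, and 256}\label{sec:existence}

\begin{proof}[Proof of existence in Theorem \ref{thm:main}]
The classical planes cover dimensions $4$, $8$, and $16$. For $k=4,16,32$, we use the following factorizations into primes. They combine the standard factorizations of the Mersenne numbers with those of the Bernoulli numerators tabulated by Wagstaff \cite{Wagstaff02}.
\begin{align*}
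A_4&=127,\\
A_8&=7\cdot31\cdot151\cdot3617,\\
A_{16}&=(2^{31}-1)\cdot37\cdot683\cdot305065927,\\
A_{32}&=7^2\cdot73\cdot127\cdot337\cdot92737\cdot649657\cdot1226592271\\
&\qquad\cdot87057315354522179184989699791727,\\
A_{64}&=(2^{127}-1)\cdot35089\cdot5953097\cdot12349588663\cdot13349390911530343\\
&\qquad\cdot6996505560116602097773394576621473\\
&\qquad\cdot1111291616798088557784792601957076174026774057.
\end{align*}
Consecutive numbers in this list share no prime. Every prime factor of $A_8$, $A_{32}$, and $A_{64}$ is $\pm1$ modulo $8$, which is clear for $2^{127}-1$ and visible from the last three digits of the others. Theorem \ref{thm:criterion} therefore gives a $\QP^2$ in dimensions $32$, $128$, and $256$.
\end{proof}

\section{Non-existence in the remaining dimensions}\label{sec:nonexistence}

By Theorem \ref{thm:criterion}, a $\QP^2$ of dimension $4<n<2^{13}$ has $n=8k$, where
\begin{equation}\label{eq:candidates}
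k=2^am<1024,\qquad m\in\{1,3,5,9,17,33,65,129,257,513\},
\end{equation}
and $N_{4k}$ has no divisor congruent to $\pm3$ modulo $8$. For five values of $m$, the number $N_{4k}$ is itself such a divisor, as Kennard and Su observed.

\begin{proposition}\label{prop:mod8}
If $k=2^am$ with $m\in\{3,5,9,33,129\}$, then $N_{4k}\equiv\pm3\pmod8$.
\end{proposition}

\begin{proof}
We first recall why $2B_{4k}\equiv1\pmod8$, a case of a congruence of Carlitz \cite{Carlitz53}. Bernoulli's formula for the sum $0^{4k}+1^{4k}$ reads
\[1=\sum_{i=0}^{4k}\binom{4k}{i}\frac{2^i}{i+1}\cdot2B_{4k-i},\]
and each $2B_{4k-i}$ is $2$--integral. The term $i=1$ vanishes. The terms $i\ge2$ are divisible by $8$, since $2\mid\binom{4k}2$, $4\mid\binom{4k}3$, and $\nu_2(2^i/(i+1))\geq3$ for $i\ge4$. This gives the congruence.

Now $2|B_{4k}|=mN_{4k}/D$, where $D$ is the odd part of $D_{4k}$. Hence $N_{4k}\equiv\pm mD\pmod8$. Primes congruent to $\pm1$ affect only the sign. For $p\equiv\pm3\pmod 8$ we have $8\nmid p-1$, so $p-1$ divides $4k$ exactly when it divides $4m$. By \eqref{eq:staudt},
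\[\pm N_{4k}\equiv m\prod_{\substack{p\equiv\pm3\ (\mathrm{mod}\ 8)\\ p-1\mid4m}}p^{1+\nu_p(m)}\pmod8.\]
For $m=3,5,9,33,129$, the right side is, in order,
\[3^3\cdot5\cdot13,\quad 3\cdot5^3\cdot11,\quad 3^5\cdot5\cdot13\cdot19\cdot37,\quad
3^3\cdot5\cdot11\cdot13\cdot67,\quad 3^3\cdot5\cdot13\cdot43\cdot173.\]
Each is a product of an odd number of primes congruent to $\pm3$, and so is $\pm3$ modulo $8$.
\end{proof}

\begin{proof}[Proof of non-existence in Theorem \ref{thm:main}]
Remove from \eqref{eq:candidates} the values excluded by Proposition \ref{prop:mod8}, the values $k=1,2,4,16,32$ where a $\QP^2$ exists, and the values $k=68,128,256,520,544$ that give the five exceptional dimensions. What remains is
\[k\in\{8,64,512\}\cup\{17,34,136,272\}\cup\{65,130,260\}\cup\{257,514\}\cup\{513\}.\]
Each of these appears in Table \ref{table} beside a prime $p\equiv\pm3\pmod8$ and an index $i$ such that $p\mid N_i$ and $4k\equiv i\pmod{p-1}$. The first eight rows are irregular pairs with $p<30000$, tabulated by Johnson \cite{Johnson75}. The last two come from Wagstaff's factor tables \cite{Wagstaff02}. The same primes were used in \cite[Table 1]{FowlerSu16} and \cite[Table 1]{KennardSu19}.

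Since $p\mid N_i$, we have $p-1\nmid i$ by \eqref{eq:staudt}. Kummer's congruence \cite[Chapter 15]{IrelandRosen90} then gives $B_{4k}/(4k)\equiv B_i/i\equiv0\pmod p$. So $p$ divides $N_{4k}$, and Theorem \ref{thm:criterion} excludes dimension $8k$.
\end{proof}

\begin{table}[ht]
\caption{Primes $p\equiv\pm3\pmod 8$ that exclude dimension $8k$.}\label{table}
\begin{tabular}{r|r|l|l}
$p$ & $i$ with $p\mid N_i$ & $k$ & dimension $8k$\\ \hline\hline
$37$ & $32$ & $8,\ 260,\ 512$ & $64,\ 2080,\ 4096$\\
$59$ & $44$ & $272$ & $2176$\\
$67$ & $58$ & $64,\ 130$ & $512,\ 1040$\\
$101$ & $68$ & $17$ & $136$\\
$811$ & $544$ & $136$ & $1088$\\
$1669$ & $388$ & $514$ & $4112$\\
$4349$ & $2052$ & $513$ & $4104$\\
$26251$ & $1028$ & $257$ & $2056$\\
$15897346573$ & $260$ & $65$ & $520$\\
$29835096585483934621$ & $136$ & $34$ & $272$
\end{tabular}
\end{table}

\end{document}
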